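# Sharp asymptotics for all large degrees in preferential attachment with a random number of choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the max-choice preferential attachment tree with weights "degree + β" and a random sample size $d$, with no assumption on the law of $d$. In the subcritical phase the maximum degree was known only up to a factor $n^{o(1)}$, under an exponential moment condition. We find its exact almost sure growth rate, and show that this rate is a pure power if and only if $\mathbb E[d\log d]<\infty$. In all three phases we determine the fluctuations of the maximum degree. We also find the almost sure asymptotics of the $k$-th largest degree, simultaneously for all $k=o(n)$, and the tail of the limiting degree distribution.

## 1. Introduction

### 1.1 The model

Fix $\beta>-1$ and a random variable $d$ with values in $\{1,2,\dots\}$. At time $1$ the tree is the edge $\{0,1\}$. At time $n$ it has vertices $0,\dots,n$, and vertex $v$ has degree $D_v(n)$ and weight $w_v(n)=D_v(n)+\beta$.

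To pass to time $n+1$, draw an independent copy of $d$ and sample that many vertices independently, with probabilities proportional to their weights. The sampled vertex of largest degree, with ties broken uniformly, is the *target*. Vertex $n+1$ is joined to the target.

Let $M_1(n)\ge M_2(n)\ge\cdots$ be the ordered degrees. Put
$$\theta=2+\beta,\qquad m=\mathbb E d\in[1,\infty],\qquad m_2=\mathbb E\tbinom d2,$$
$$F(x)=1-\mathbb E(1-x)^d,\qquad h(x)=x-F(x)/\theta\qquad(0\le x\le1).$$
The function $F$ is strictly increasing and concave, and is analytic on $(0,1]$. Thus $h$ is convex, with $h(0)=0<h(1)$. Let $x_*$ be the largest zero of $h$, and set
$$\rho=\theta x_*=F(x_*),\qquad \gamma=F'(x_*)/\theta=1-h'(x_*).$$
If $m\le\theta$, then $x_*=0$ and $\gamma=m/\theta$. If $m>\theta$, then $x_*$, $\rho$ and $\gamma$ all lie in $(0,1)$.

### 1.2 Previous results

Malyshkin [1] assumed $\mathbb E\binom dj<C^j$ for all $j$, which means that $d$ has an exponential moment. He proved:

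- If $m<\theta$, then $\mathbb P(n^{\gamma-\varepsilon}<M_1(n)<n^{\gamma+\varepsilon})\to1$ for each $\varepsilon>0$.
- If $m=\theta$, then $M_1(n)\log n/n\to\theta^2/m_2$ a.s.
- If $m>\theta$, then $M_1(n)/n\to\rho$ a.s.

He remarks that the moment assumption is not needed in the last case. (The equation for $\rho$ in his statement has $x/2$ where his proof has $x/\theta$.) This extended the work of Malyshkin and Paquette [2] on constant $d$ and $\beta=0$. The factor $n^{\pm\varepsilon}$ remains in later work on a variant with fitness [4]. For $d\equiv1$, where there is no choice, Móri [7] proved almost sure convergence of $M_1(n)/n^{1/\theta}$ and a central limit theorem.

For constant $d\ge3$, $\beta=0$ and fixed $k\ge2$, Malyshkin [3] proved that $M_k(n)=n^{\gamma+o(1)}$ and that rank $k$ is eventually held by one vertex.

For constant $d$ and $\beta=0$, Haslegrave and Jordan [5] proved that the degree distribution converges, identified the weight lost in the limit, and found the logarithmic decay of the size-biased tail when $d=2$. Krapivsky and Redner [6] had predicted the tails and the orders of the largest degrees for constant $d$, non-rigorously. For random $d$ with all exponential moments, [1] proves a law of large numbers and a central limit theorem for the counts of fixed degrees. It asks whether a power law holds, and whether any weight is lost apart from that of the hub.

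These are the strongest results I know of for this model.

### 1.3 New results

Since $0<h(y)\le y-x_*$ on $(x_*,1]$, the function
$$\Psi(x)=\int_x^1\frac{dy}{h(y)}$$
is a decreasing bijection from $(x_*,1]$ to $[0,\infty)$. Its inverse $\Phi$ solves $\Phi'=-h(\Phi)$ with $\Phi(0)=1$. Define
$$b(t)=\theta t\,h(\Phi(\log t)),\qquad t\ge1 .$$
The following theorems hold for **every** $\beta>-1$ and **every** law of $d$.

**Theorem 1 (maximum degree).**

**(a)** If $m\le\theta$, there is a real random variable $\tau$ without atoms such that $M_1(n)=\theta n\Phi(\log n-\tau)+o(b(n))$ a.s., and
$$\frac{M_1(n)-\theta n\,\Phi(\log n-\tau)}{\sqrt{M_1(n)}}\Rightarrow\mathcal N(0,1).$$

**(b)** If $m<\theta$, then a.s.
$$\frac{M_1(n)}{b(n)}\to\xi_1:=\frac{e^{(1-\gamma)\tau}}{1-\gamma}\in(0,\infty).$$
Moreover $M_1(n)/n^{m/\theta}$ converges a.s. to a finite limit. This limit is a.s. positive if $\mathbb E[d\log d]<\infty$, and is zero otherwise.

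**(c)** If $m=\theta$, then a.s.
$$M_1(n)=\theta n\Phi(\log n)+(\tau+o(1))\,b(n)\sim\theta n\Phi(\log n).$$
In particular $M_1(n)\log n/n\to\theta^2/m_2$, where $m_2=\infty$ is allowed. If $\mathbb P(d>j)\sim Aj^{-\nu}$ with $A>0$ and $1<\nu<2$, then
$$M_1(n)\sim\theta n\Big(\frac{\theta}{A\,\Gamma(2-\nu)\log n}\Big)^{1/(\nu-1)}.$$

**(d)** If $\theta<m\le\infty$, then $M_1(n)/n\to\rho$ a.s., and:

- if $\gamma<1/2$, then $(M_1(n)-\rho n)/\sqrt n\Rightarrow\mathcal N\big(0,\rho(1-\rho)/(1-2\gamma)\big)$;
- if $\gamma=1/2$, then $(M_1(n)-\rho n)/\sqrt{n\log n}\Rightarrow\mathcal N(0,\rho(1-\rho))$;
- if $\gamma>1/2$, then $(M_1(n)-\rho n)/n^\gamma$ converges a.s. to a finite limit without atoms.

**Theorem 2 (all other ranks).** There is a deterministic $\kappa\in(0,\infty)$, equal to $1$ when $m=\theta$, such that the following hold a.s.

**(a)** Each fixed rank is eventually held by one fixed vertex. For each $k\ge2$, $M_k(n)/b(n)\to\xi_k$, where $\infty>\xi_2>\xi_3>\dots>0$. If $m<\theta$, then also $\xi_1>\xi_2$.

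**(b)**
$$\lim_{K\to\infty}\ \sup_{k\ge K,\ n\ge Kk}\ \Big|\frac{M_k(n)}{\kappa\, b(n/k)}-1\Big|=0 .$$
In particular $k^\gamma\xi_k\to\kappa$.

**Theorem 3 (degree distribution).** Almost surely, the proportion of vertices of degree $a$ tends to a constant $p_a>0$. We have $\sum_a p_a=1$ and $\sum_a ap_a=2-\rho$. With $u_a=\sum_{j\ge a}p_j$,
$$p_a\sim\frac{u_a}{\gamma a},\qquad \kappa\,b(1/u_a)\sim a,\qquad p_a=a^{-1-1/\gamma+o(1)}.$$
The sequence $a^{1+1/\gamma}p_a$ has a finite limit. This limit is positive exactly when $m>\theta$, or when $m<\theta$ and $\mathbb E[d\log d]<\infty$. If $m=\theta$ and $m_2<\infty$, then $p_a\sim\theta^2/(m_2a^2\log^2a)$.

Theorem 1 removes the moment hypothesis of [1] and sharpens each of its three conclusions, already for bounded $d$. Part (b) is an analogue of the Kesten–Stigum and Seneta–Heyde theorems for branching processes. Theorem 2 replaces the estimate of [3] by a limit, and extends it to all phases and all ranks $k=o(n)$. Theorem 3 answers the two questions from [1] mentioned above.

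For example, take $d\equiv2$ and $\beta=0$, where [2] gives $M_1(n)\sim4n/\log n$. Here $\Phi(t)=2/(t+2)$. So $M_1(n)$ equals $4n/(\log n+2-\tau)$ up to Gaussian fluctuations of variance $4n/\log n$, and $M_k(n)\sim4n/(k\log^2(n/k))$ when $k$ and $n/k$ tend to infinity.

**Method.** Apart from the effect of ties, the share of weight held by the top $k$ vertices follows the equation $x'=-h(x)$ in logarithmic time, for every $k$. Section 3 controls degrees up to a small power of $n$, which gives the initial conditions. Section 4 shows that ties are negligible, uniformly in $k$. Sections 5 and 6 then follow the flow.

The comparison of two vertices with a Pólya urn comes from Galashin [8] and from [1, 2]. The coordinate $\Psi$ generalises the quantity $n/M_1(n)$ used in the critical case in [1, 2].

## 2. Preliminaries

Let $\mathcal F_n$ be the finite σ-field generated by the tree up to time $n$. Pathwise estimates hold almost surely. Their implied constants may be random and may depend on fixed parameters such as $\varepsilon$, but not on the time, rank, degree or vertex. The letter $c$ denotes a small positive constant that may decrease from line to line. We use the uniform convergence theorem and Karamata's theorem for regularly varying functions [10, §1.5].

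### 2.1 The scale $b$

**Lemma 4.**

(i) The function $b$ is regularly varying with index $\gamma$. As $t\to\infty$, uniformly for $s,s'$ in compact sets,
$$\theta t\,h(\Phi(\log t-s))\sim e^{(1-\gamma)s}b(t),\tag{1}$$
$$\theta t\,[\Phi(\log t-s')-\Phi(\log t-s)]=b(t)\Big(\int_s^{s'}e^{(1-\gamma)r}dr+o(1)\Big).\tag{2}$$

(ii) The ratio $b(t)/t^\gamma$ has a finite limit $b_\infty$. It is positive exactly when $m>\theta$, or when $m<\theta$ and $\mathbb E[d\log d]<\infty$.

(iii) Let $m=\theta$. Then $\Phi(\log t)$ is slowly varying, $b(t)=o(t\Phi(\log t))$, and $t\Phi(t)\to\theta/m_2$. If $m_2<\infty$, then $b(t)\sim\theta^2t/(m_2\log^2t)$. Under the tail condition of Theorem 1(c), $\Phi(t)^{1-\nu}\sim A\Gamma(2-\nu)t/\theta$.

*Proof.* (i) We have $tb'(t)/b(t)=F'(\Phi(\log t))/\theta\to\gamma$, which gives regular variation. The left side of (1) equals $e^sb(te^{-s})$, so (1) follows. Integrating (1) gives (2).

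(iii) Here $h(x)/x\to0$ as $x\downarrow0$, so $\Phi'/\Phi\to0$. This gives the first two claims. Next,
$$\theta h(x)=x\sum_{j\ge0}\mathbb P(d>j)\big(1-(1-x)^j\big).$$
By monotone convergence $\theta h(x)/x^2\to m_2$. Hence $(1/\Phi)'=h(\Phi)/\Phi^2\to m_2/\theta$, which gives the next two claims. Under the tail condition, dominated convergence gives
$$\theta h(x)\sim Ax^\nu\int_0^\infty y^{-\nu}(1-e^{-y})\,dy=\frac{A\Gamma(2-\nu)}{\nu-1}x^\nu .$$
Hence $(\Phi^{1-\nu})'\to A\Gamma(2-\nu)/\theta$.

(ii) The formula for $b'/b$ gives
$$\log\frac{b(t)}{t^\gamma}=\log b(1)-\frac1\theta\int_{\Phi(\log t)}^1\frac{F'(x_*)-F'(x)}{h(x)}\,dx .$$
The integrand is nonnegative, so $b_\infty$ exists. Note that $(1-\gamma)(x-x_*)\le h(x)\le x-x_*$ on $[x_*,1]$. If $m>\theta$, the integrand is therefore bounded. If $m<\theta$, its integral over $(0,1)$ is finite exactly when
$$\int_0^1\frac{m-F'(x)}x\,dx=\mathbb E\Big[d\sum_{i=1}^{d-1}\frac1i\Big]<\infty .$$
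If $m=\theta$, then $b_\infty=0$ by (iii). ∎

### 2.2 Transition probabilities

The total weight at time $n$ is $S_n=\theta n+\beta$. Let $N_a(n)$ be the number of vertices of degree at least $a$, and let $Q_a(n)$ be their share of the total weight.

Given $\mathcal F_n$, the target has degree at least $a$ with probability $F(Q_a(n))$. By symmetry, a given vertex $v$ of degree $a$ is the target with probability
$$\sigma_v(n)\frac{w_v(n)}{S_n},\qquad\text{where}\quad\sigma_v(n)=\frac{F(Q_a(n))-F(Q_{a+1}(n))}{Q_a(n)-Q_{a+1}(n)}.\tag{3}$$
By concavity, $\sigma_v(n)$ is nondecreasing in the degree of $v$.

For $n\ge k$ put
$$T_k(n)=\sum_{j\le k}(M_j(n)+\beta),\qquad X_k(n)=T_k(n)/S_n .$$
The sum $T_k$ increases by one if the target has degree at least $M_k(n)$, and is otherwise unchanged. Let $\pi_k(n)$ be the conditional probability of an increase, and let $1+L_k(n)$ be the number of vertices of degree exactly $M_k(n)$. Then $X_k\le Q_{M_k}\le(1+L_k/k)X_k$. Since $F$ is increasing and $F(x)/x$ is nonincreasing,
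$$F(X_k(n))\le\pi_k(n)\le\big(1+L_k(n)/k\big)F(X_k(n)).\tag{4}$$

### 2.3 Two martingale lemmas

**Lemma 5.** For each $i\ge1$, let $(Y_i(n))_{n\ge i}$ be adapted, with increments in $\{0,1\}$ and $0\le Y_i(i)\le S_i$. Define its compensator by
$$\hat Y_i(n)=Y_i(i)+\sum_{j=i}^{n-1}\mathbb E[Y_i(j+1)-Y_i(j)\mid\mathcal F_j].$$
Then $Y_i(n),\hat Y_i(n)\le S_n$, and a.s., uniformly in $i\le n$,
$$Y_i(n)-\hat Y_i(n)=O\big((1+\sqrt{Y_i(n)})\log n\big).$$

*Proof.* The first claim holds because $\theta>1$. For $|s|\le1$ we have $e^s\le1+s+s^2$. So $\exp\{s(Y_i-\hat Y_i)-s^2\hat Y_i\}$ is a supermartingale with initial value at most $1$.

Apply Markov's inequality at level $n^4$ with $s=\pm1/r$, and sum over the integers $1\le i,r\le n$. By Borel–Cantelli, for all large $n$ and all such $i,r$,
$$|Y_i(n)-\hat Y_i(n)|\le\hat Y_i(n)/r+4r\log n .$$
For $r\ge2$ this implies $|Y_i(n)-\hat Y_i(n)|\le2Y_i(n)/r+8r\log n$. Take $r=\lceil\sqrt{Y_i(n)}\rceil+2$. ∎

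We use the following case of the martingale central limit theorem [9, Corollary 3.1]. Consider an array whose rows are square-integrable martingale difference sequences. Suppose that the row sums of the conditional variances tend to $1$ in probability, and that the differences have predictable bounds whose row suprema tend to $0$ in probability. Then the row sums converge in law to $\mathcal N(0,1)$. Infinite rows with summable conditional variances are handled by truncation.

**Lemma 6.** Let $Z_n$ be adapted, with $Z_{n+1}-Z_n=\mu_{n+1}+r_{n+1}$. Assume that the $\mu_{n+1}$ are martingale differences with $|\mu_{n+1}|\le g_n$, where $g_n$ is adapted. Let $s_n>0$ be adapted, and suppose that a.s.
$$s_n^{-2}\sum_{j\ge n}\mathbb E[\mu_{j+1}^2\mid\mathcal F_j]\to1,\qquad s_n^{-1}\sup_{j\ge n}g_j\to0,\qquad s_n^{-1}\sum_{j>n}|r_j|\to0 .$$
Then $Z_n$ converges a.s. to a finite limit $Z$ without atoms, and $(Z_n-Z)/s_n\Rightarrow\mathcal N(0,1)$.

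*Proof.* The conditional variances and the $|r_j|$ are summable, so $Z_n$ converges.

If uniformly bounded variables $V_n$ tend to $0$ a.s., then $\mathbb E[V_n\mid\mathcal F_n]\to0$ a.s. (Hunt's lemma). So for almost every $\omega$, the three assumed limits hold in probability under the measures $\mathbb P(\cdot\mid\mathcal F_n)(\omega)$. Under the $n$-th measure, $Z_n$ and $s_n$ are constants and $(\mu_{j+1}/s_n)_{j\ge n}$ is a martingale difference sequence. Hence the conditional law of $(Z_n-Z)/s_n$ given $\mathcal F_n$ tends a.s. to $\mathcal N(0,1)$. Taking expectations gives the limit law.

Since the normal law is continuous, it also follows that $\mathbb P(Z=x\mid\mathcal F_n)\to0$ a.s. for every $x$. Thus $\mathbb P(Z=x)=0$. ∎

## 3. Degrees up to a power of $n$

### 3.1 The limiting profile

Put $q_1=1$. Given $q_a\in(x_*,1]$, let $q_{a+1}$ be the solution in $(x_*,q_a)$ of
$$F(q_a)-F(q)=\frac{\theta h(q)}{a+1+\beta}.$$
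The solution exists and is unique, because on $[x_*,q_a]$ the left side decreases to $0$ and the right side increases from $0$. For constant $d$ and $\beta=0$ this is the recursion of [5].

Define $u_a=\theta h(q_a)/(a+\beta)$ and $p_a=u_a-u_{a+1}$. Then $u_1=1$ and
$$\theta q_a=F(q_a)+(a+\beta)u_a,\qquad u_{a+1}=F(q_a)-F(q_{a+1}),\qquad\theta(q_a-q_{a+1})=(a+\beta)p_a.\tag{5}$$
The third identity follows from the first two, and shows that $p_a>0$. The second gives $\sum u_a<\infty$. This forces $h(q_a)\downarrow0$, so $q_a\downarrow x_*$.

Dividing the second identity by the third gives $u_{a+1}/((a+\beta)p_a)\to\gamma$. Thus $u_a/u_{a+1}=1+(1+o(1))/(\gamma a)$, and
$$p_a\sim\frac{u_a}{\gamma a},\qquad q_a-q_{a+1}\sim\frac{u_a}{\gamma\theta},\qquad u_a=a^{-1/\gamma+o(1)}.\tag{6}$$

By (5) and the monotonicity of $h$ on $[x_*,1]$, the difference $\Psi(q_{a+1})-\Psi(q_a)$ lies in $[p_a/u_a,\ p_a/u_{a+1}]$. So does $\log(u_a/u_{a+1})$. This interval has length $O(a^{-2})$, so the limit
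$$\lambda=\lim_{a\to\infty}\big(\Psi(q_a)+\log u_a\big)\tag{7}$$
exists and is finite. Define
$$\kappa=e^{-(1-\gamma)\lambda}.$$
Since $a+\beta=\theta h(q_a)/u_a$, formula (1) with $t=1/u_a$ and $s=-\lambda+o(1)$ gives
$$a\sim\kappa\,b(1/u_a).\tag{8}$$

### 3.2 A quantitative law of large numbers

**Proposition 7.** Almost surely, uniformly in $1\le a\le n^{1/10}$,
$$|N_a(n)/n-u_a|+|Q_a(n)-q_a|=O(n^{-1/4}).$$

*Proof.* The case $a=1$ is trivial. Put
$$H_a(j)=\sum_v(D_v(j)-a)^+,\qquad\Delta_a(j)=H_a(j)-F(q_a)S_j/\theta .$$
For $a\ge2$ we have $N_a=H_{a-1}-H_a$ and $S_jQ_a=H_a+(a+\beta)N_a$. By (5),
$$\begin{aligned}N_a(j)-u_aS_j/\theta&=\Delta_{a-1}(j)-\Delta_a(j),\\ S_j(Q_a(j)-q_a)&=(a+\beta)\Delta_{a-1}(j)-(a-1+\beta)\Delta_a(j).\end{aligned}\tag{9}$$

The process $H_a$ vanishes up to time $a$. It increases by one with conditional probability $F(Q_a(j))$, and is otherwise unchanged. By Lemma 5, uniformly in $a$ and in $1\le i\le j\le n$,
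$$\Delta_a(j)-\Delta_a(i)=\sum_{l=i}^{j-1}\big(F(Q_a(l))-F(q_a)\big)+O(\sqrt n\log n).\tag{10}$$

Let $R_a=\max_{j\le n}|\Delta_a(j)|/(a+\beta)$. Since $H_1(j)=j-1$, we have $R_1=O(1)$.

Let $a\ge2$. Whenever $\Delta_a(l)>(a+\beta)R_{a-1}$ with $l\le n$, (9) gives $Q_a(l)<q_a$, so the $l$-th summand in (10) is negative. Also $|\Delta_a(1)|\le2$, and the steps of $\Delta_a$ have size at most $1$. Applying (10) from the start of each excursion above the level $(a+\beta)R_{a-1}$, we get
$$\Delta_a(j)\le(a+\beta)R_{a-1}+O(\sqrt n\log n)\qquad(j\le n).$$
The same argument applies to $-\Delta_a$. Thus $R_a\le R_{a-1}+O(a^{-1}\sqrt n\log n)$, and so $R_a=O(\sqrt n\log^2n)$ for $a\le n$.

By (9), the error in the statement is $O(a^2n^{-1/2}\log^2n)$, which is $O(n^{-1/4})$ for $a\le n^{1/10}$. ∎

**Proof of Theorem 3.** Proposition 7 gives convergence to $p_a$. We have $\sum p_a=u_1=1$. By (5), $\sum(a+\beta)p_a=\theta(1-x_*)$, so $\sum ap_a=2-\rho$.

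The displayed asymptotics follow from (6) and (8). They imply $a^{1+1/\gamma}p_a\to(\kappa b_\infty)^{1/\gamma}/\gamma$. The remaining claims follow from Lemma 4(ii) and (iii). ∎

From now on let $\varepsilon_0=\gamma/20$.

**Corollary 8.** The following hold a.s.

(a) As $n/k\to\infty$ with $k\ge n^{1-\varepsilon_0}$,
$$M_k(n)\sim\kappa b(n/k),\qquad\Psi(X_k(n))=\log(n/k)+\lambda+o(1).$$

(b) For each $\varepsilon\in(0,1)$, all large $n$ and all $k\le n^{1-\varepsilon}$, we have $M_k(n)\ge n^{\varepsilon\varepsilon_0}$.

*Proof.* By (6), for large $n$ and $a\le n^{2\varepsilon_0}$, both $u_a$ and $q_a-q_{a+1}$ exceed $n^{-1/5}$. By Proposition 7, uniformly in this range, $N_a(n)\sim nu_a$, and $q_{a+1}\le Q_a(n)\le q_{a-1}$ when $a\ge2$.

(a) Let $a=M_k(n)$. Then $a\le2n/k\le2n^{\varepsilon_0}$ and $N_{a+1}(n)<k\le N_a(n)$. Hence $a\to\infty$ and $u_a\sim k/n$. Also
$$q_{a+2}\le Q_{a+1}(n)\le X_k(n)\le Q_a(n)\le q_{a-1}.$$
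Now apply (8) and (7).

(b) For $a=\lceil n^{\varepsilon\varepsilon_0}\rceil$ we have $N_a(n)=n^{1-\varepsilon/20+o(1)}$, which eventually exceeds $n^{1-\varepsilon}$. ∎

## 4. Ties are negligible

**Lemma 9.** There is a constant $C=C(\beta)$ such that for all vertices $u<v$ and all $a\ge1$,
$$\mathbb P\big(D_u(n)=D_v(n)\ge a\text{ for some }n\ge v\mid\mathcal F_v\big)\le C\,(4/5)^{D_u(v)}a^{-1/2}.$$
Moreover, a.s. on the event $D_u(n)+D_v(n)\to\infty$, the ratio $D_u(n)/D_v(n)$ does not tend to $1$.

*Proof.* Condition on $\mathcal F_v$ and write $D=D_u(v)$. Observe the pair at the steps when the target is $u$ or $v$. If their weights are $x>y$, then by (3) the heavier vertex is the target with conditional probability at least $x/(x+y)$.

Compare this with a two-colour Pólya urn started from the weights $(D+\beta,1+\beta)$. Use one uniform variable to decide whether the heavier side gains, both at the $i$-th step of the pair and at the $i$-th step of the urn. The two total weights agree. The two absolute weight differences are integers of the same parity that change by $\pm1$. When they are equal, an increase in the urn forces an increase in the pair. So the difference in the pair is always at least the difference in the urn. In particular, a tie of the pair at degree at least $a$ forces a tie of the urn at a weight $w\ge a+\beta$.

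The fraction of the first colour in the urn converges to $U\sim\mathrm{Beta}(D+\beta,1+\beta)$. On $[1/4,3/4]$ the density of $U$ is at most $CD^{1+\beta}(3/4)^D$. Therefore
$$\mathbb P\big(|U-\tfrac12|\le\tfrac14a^{-1/2}\big)\le C(4/5)^Da^{-1/2}.\tag{11}$$

Given the urn up to its first tie at a weight $w\ge a+\beta$, the law of $U$ is $\mathrm{Beta}(w,w)$. Here $w\ge c_0a$, where $c_0=\min(1,1+\beta)$. By Stirling's formula, this law has density at least $c\sqrt w$ within distance $\frac14\sqrt{c_0/w}$ of $\frac12$, with $c=c(\beta)$. So the event in (11) has conditional probability bounded below by a positive constant. This proves the first claim.

The second claim follows from the coupling, since $U\ne\frac12$ a.s. ∎

**Proposition 10.** For each $\varepsilon\in(0,1)$ there is $c>0$ such that a.s.
$$L_k(n)\le kn^{-c}\qquad\text{for all large $n$ and all }k\le n^{1-\varepsilon}.$$

*Proof.* Put $\delta=\varepsilon\varepsilon_0/20$.

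We first show that only early vertices can reach the top $k$. By Corollary 8(b), there is $c_1>0$ such that at every large time $v$, at least $\lfloor v^{1/(1+\delta)}\rfloor$ vertices have degree at least $v^{c_1}$. By Lemma 9, the probability that vertex $v$ ever ties with a vertex whose degree at time $v$ is at least $v^{c_1}$ is at most $Cv(4/5)^{v^{c_1}}$. This is summable in $v$. One vertex cannot overtake another without a tie. So there is an a.s. finite $C_1$ such that, for all $n$ and $k$, every vertex of degree $M_k(n)$ at time $n$ has label at most $C_1k^{1+\delta}$.

Next let $J(K,a)$ be the number of pairs $u<v\le K$ that are ever tied at a degree at least $a$. By Lemma 9, $\mathbb EJ(K,a)\le CK^2a^{-1/2}$. Hence the sum of $J(K,a)K^{-2-\delta}a^{2/5}$ over all powers of two $K,a\ge1$ is a.s. finite. By monotonicity, $J(K,a)=O(K^{2+\delta}a^{-2/5})$ for all $K,a\ge1$.

The vertices of degree $M_k(n)$ form at least $L_k(n)^2/2$ tied pairs. Therefore
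$$L_k(n)\le\sqrt{2J(C_1k^{1+\delta},M_k(n))}=O\big(k^{1+2\delta}M_k(n)^{-1/5}\big).$$
For $k\le n^{1-\varepsilon}$, Corollary 8(b) gives $M_k(n)\ge n^{20\delta}$. So the bound is $O(kn^{-2\delta})$. ∎

In particular, for each fixed $k$ we have $L_k(n)=0$ for all large $n$. So each rank is eventually held by one fixed vertex, whose degree tends to infinity. By Lemma 9, $M_k(n)/M_{k+1}(n)$ does not tend to $1$. For Theorem 2(a), it therefore remains only to show that the limits $\xi_k$ exist in $(0,\infty)$.

### The basic recursion

For the rest of the paper fix
$$\varepsilon=\varepsilon_0/2,\qquad n_k=\lfloor k^{1/(1-\varepsilon_0)}\rfloor .$$
For large $k$, we have $k\ge n^{1-\varepsilon_0}$ when $n\le n_k$, and $k\le n^{1-\varepsilon}$ when $n\ge n_k$. Also $n_k/k\to\infty$.

Let $z_k(n)=\hat T_k(n)/S_n\in(0,1]$, where $\hat T_k$ is the compensator from Lemma 5. By that lemma and Corollary 8(b), uniformly in $k\le n^{1-\varepsilon}$,
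$$X_k(n)=z_k(n)\big(1+O(n^{-c})\big).\tag{12}$$
The ratio $F(x)/F(y)$ always lies between $1$ and $x/y$. So (4), (12) and Proposition 10 give $\pi_k(n)=F(z_k(n))(1+O(n^{-c}))$. Hence, in the same range,
$$z_k(n+1)-z_k(n)=\frac{\pi_k(n)-\theta z_k(n)}{S_{n+1}}=\frac{-\theta h(z_k(n))+O\big(n^{-c}F(z_k(n))\big)}{S_{n+1}}.\tag{13}$$

For the hub, write $X(n)=X_1(n)$, $I_{n+1}=M_1(n+1)-M_1(n)$ and $\eta_{n+1}=I_{n+1}-\pi_1(n)$. The $\eta_{n+1}$ are martingale differences bounded by $1$. For all large $n$ we have $\pi_1(n)=F(X(n))$, and so
$$X(n+1)-X(n)=\frac{I_{n+1}-\theta X(n)}{S_{n+1}}=\frac{\eta_{n+1}-\theta h(X(n))}{S_{n+1}}.\tag{14}$$

**Lemma 11.** $X(n)\to x_*$ a.s.

*Proof.* For each fixed $a$, eventually $X(n)\le Q_a(n)$. So $\limsup X(n)\le\inf_aq_a=x_*$.

Suppose $0<y<x_*$. For $z\le y$ we have $F(z)/z\ge F(y)/y>\theta$. By (13), for large $n$, $z_1(n+1)\ge(1+c/n)z_1(n)$ whenever $z_1(n)\le y$, with $c=c(y)$. Thus $z_1$ exceeds $y$ infinitely often, and increases whenever it is below $y$. Its steps are $O(1/n)$, so $\liminf z_1(n)\ge y$. Now use (12) and let $y\uparrow x_*$. ∎

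## 5. The case $m\le\theta$

### 5.1 Every partial sum follows the same trajectory

Since $F'(x)=\mathbb E[d(1-x)^{d-1}]$ is convex, $h'$ is concave. In the present case also $0\le h'\le1$. Hence
$$r^2h(x)\le h(rx)\le rh(x)\qquad(0\le r,x\le1).\tag{15}$$
The upper bound is convexity of $h$. The lower bound follows by integrating $h'(ry)\ge rh'(y)$.

We claim that, uniformly in $k\le n^{1-\varepsilon}$,
$$z_k(n)/h(z_k(n))\le n^{o(1)}.\tag{16}$$
If $m<\theta$, the ratio is at most $1/(1-\gamma)$. If $m=\theta$, then $h(z)=o(z)$ as $z\to0$, and $F(z)\le\theta z$. So (13) and Lemma 11 give $z_1(n+1)/z_1(n)=1+o(1/n)$, whence $z_1(n)=n^{-o(1)}$. By (12), $z_k(n)\ge z_1(n)/2$ for large $n$. By (15), $h(z)\ge h(1)z^2$. This proves (16).

By (16) and $F(z)\le\theta z$, the recursion (13) becomes
$$z_k(n)-z_k(n+1)=\frac{h(z_k(n))}{n}\big(1+O(n^{-c})\big).$$
The relative step is $O(1/n)$. So by (15), $h$ varies by a factor $1+O(1/n)$ between $z_k(n+1)$ and $z_k(n)$. Since $\Psi'=-1/h$,
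$$\Psi(z_k(n+1))-\Psi(z_k(n))=\log(1+1/n)+O(n^{-1-c}).$$
Similarly (12), (15) and (16) give $\Psi(X_k(n))-\Psi(z_k(n))=O(n^{-c})$.

The condition $k\le n^{1-\varepsilon}$ persists as $n$ increases, so we may sum over $n$. We obtain finite random variables $\tau_1\le\tau_2\le\cdots$ with
$$\sup_{k\le n^{1-\varepsilon}}\big|\Psi(X_k(n))-\log n+\tau_k\big|\to0.\tag{17}$$
Comparing (17) with Corollary 8(a) at $n=n_k$ gives
$$\tau_k=\log k-\lambda+o(1).\tag{18}$$
Now use Corollary 8(a) for $n\le n_k$, and (17) and (18) for $n\ge n_k$. We conclude that
$$X_k(n)=\Phi\big(\log(n/k)+\lambda+o(1)\big)\qquad\text{as }\min(k,n/k)\to\infty.\tag{19}$$

### 5.2 Proof of Theorem 2 for $m\le\theta$

For fixed $k\ge2$ we have $M_k(n)+\beta=S_n(X_k(n)-X_{k-1}(n))$. By (17) and (2),
$$\frac{M_k(n)}{b(n)}\to\xi_k=\int_{\tau_{k-1}}^{\tau_k}e^{(1-\gamma)s}\,ds<\infty.$$
The $\xi_k$ are nonincreasing, because the $M_k(n)$ are. If one of them vanished, then all later ones would vanish, and $(\tau_j)$ would be eventually constant. This contradicts (18), and (a) follows.

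For (b), fix $r>0$ with $r\ne1$ and put $k'=\lfloor rk\rfloor$. Apply (19) to $k$ and $k'$, and use (2) with $t=n/k$. As $\min(k,n/k)\to\infty$,
$$\frac{T_{k'}(n)-T_k(n)}{(k'-k)\,b(n/k)}\to\frac{\kappa}{r-1}\int_1^rx^{-\gamma}\,dx .$$
The quotient $(T_{k'}-T_k)/(k'-k)$ is at most $M_k+\beta$ if $r>1$, and at least $M_k+\beta$ if $r<1$. Letting $r\to1$ from each side gives $M_k(n)/b(n/k)\to\kappa$.

Finally, $M_k(n)/b(n/k)\to k^\gamma\xi_k$ for fixed $k$. Hence $k^\gamma\xi_k\to\kappa$. ∎

### 5.3 Proof of Theorem 1(a)–(c)

Put $\tau=\tau_1$ and $Z_n=\log n-\Psi(X(n))$. By (17), $Z_n\to\tau$. Also
$$M_1(n)=\theta n\Phi(\log n-Z_n)+O(1).\tag{20}$$
The almost sure expansions in (a) and (c) follow from (20) and (2). If $m<\theta$, then $h(x)\sim(1-\gamma)x$ as $x\to0$, so (20) and (1) give $M_1(n)/b(n)\to e^{(1-\gamma)\tau}/(1-\gamma)$. The other claims in (b) and (c) follow from Lemma 4.

It remains to prove the central limit theorem and the absence of atoms. Put $B_n=S_{n+1}h(X(n))$. By (1), $B_n\sim e^{(1-\gamma)\tau}b(n)$. By what we have just proved, $B_n$ and $M_1(n)$ are a.s. regularly varying with index $\gamma$. So
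$$s_n^2=M_1(n)/B_n^2$$
is regularly varying with index $-\gamma$.

We have $|\Psi''|\le1/h^2$ and $X(n+1)/X(n)\to1$. Taylor's formula, with (14) and (15), gives
$$Z_{n+1}-Z_n=\frac{\eta_{n+1}}{B_n}+r_{n+1},\qquad r_{n+1}=O\Big(n^{-2}+\frac{I_{n+1}+X(n)}{B_n^2}\Big).$$
We check the three conditions of Lemma 6, with $g_n=1/B_n$.

- For large $j$, the conditional variance of $\eta_{j+1}/B_j$ is
$$\frac{F(X(j))(1-F(X(j)))}{B_j^2}\sim\frac{mX(j)}{B_j^2}\sim\frac{\gamma s_j^2}{j}.$$
By Karamata's theorem, its sum over $j\ge n$ is asymptotic to $s_n^2$.
- We have $\sup_{j\ge n}g_j=n^{-\gamma+o(1)}=o(s_n)$.
- We have $\sum_{n\le j<2n}(I_{j+1}+X(j))=O(M_1(2n))$. Summing over dyadic blocks gives $\sum_{j>n}|r_j|\le n^{-\gamma+o(1)}=o(s_n)$.

Hence $\tau$ has no atoms and $(Z_n-\tau)/s_n\Rightarrow\mathcal N(0,1)$. By (20), (1) and the mean value theorem,
$$M_1(n)-\theta n\Phi(\log n-\tau)=(1+o(1))B_n(Z_n-\tau)+O(1).$$
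Dividing by $\sqrt{M_1(n)}=B_ns_n$ completes the proof. ∎

## 6. The case $\theta<m\le\infty$

### 6.1 Proof of Theorem 1(d)

Lemma 11 gives $M_1(n)/n\to\rho$. To find the fluctuations we use the classical linearising coordinate at $x_*$. For $x\in(0,1]$ put
$$\chi(x)=(x-x_*)\exp\int_{x_*}^x\Big(\frac{1-\gamma}{h(y)}-\frac1{y-x_*}\Big)dy .$$
The only zero of $h$ in $(0,1]$ is $x_*$, and $h'(x_*)=1-\gamma>0$. So the singularity of the integrand is removable. Thus $\chi$ is smooth, with
$$\chi(x_*)=0,\qquad\chi'(x_*)=1,\qquad h\chi'=(1-\gamma)\chi .$$

Now let $Z_n=\theta n^{1-\gamma}\chi(X(n))$. Since $X(n)\to x_*$,
$$M_1(n)-\rho n=(1+o(1))\,n^\gamma Z_n+O(1).\tag{21}$$
By (14) and Taylor's formula,
$$Z_{n+1}-Z_n=n^{-\gamma}\Big[\chi'(X(n))\big(\eta_{n+1}-\theta h(X(n))\big)+\theta(1-\gamma)\chi(X(n))\Big]+O(n^{-1-\gamma}).$$
The two drift terms cancel, leaving
$$Z_{n+1}-Z_n=\mu_{n+1}+O(n^{-1-\gamma}),\qquad\mu_{n+1}=n^{-\gamma}\chi'(X(n))\,\eta_{n+1}.$$
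The errors are summable. The martingale differences $\mu_{n+1}$ have predictable bounds that are $O(n^{-\gamma})$. Their conditional variances are asymptotic to $\rho(1-\rho)n^{-2\gamma}$.

The sum of the first $n$ conditional variances is therefore asymptotic to $\rho(1-\rho)n^{1-2\gamma}/(1-2\gamma)$ if $\gamma<1/2$, and to $\rho(1-\rho)\log n$ if $\gamma=1/2$. In these two cases the martingale central limit theorem and (21) give the result.

If $\gamma>1/2$, apply Lemma 6 with $s_n^2=\rho(1-\rho)n^{1-2\gamma}/(2\gamma-1)$, and then use (21). ∎

We also need an almost sure rate. Choose $s$ with $\max(0,\frac12-\gamma)<s<1-\gamma$. Then $\sum n^{-s}\mu_{n+1}$ converges a.s., so $Z_n=o(n^s)$ by Kronecker's lemma. Hence
$$X(n)=x_*+O(n^{-c}).\tag{22}$$

### 6.2 Proof of Theorem 2 for $m>\theta$

Put $\alpha=\varepsilon\varepsilon_0/2$, so that $\alpha<\gamma$. Let $\ell$ be a large time, after which the hub is unique and fixed. Give unborn vertices degree $0$.

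Suppose that $n\ge\ell$, that $v$ is not the hub, and that $D_v(n)\ge n^\alpha$. Then both arguments of $F$ in (3) lie between $X(n)$ and $Q_{\lceil n^\alpha\rceil}(n)$. By convexity and (6),
$$0<(1-\gamma)(q_a-x_*)\le h(q_a)=a^{1-1/\gamma+o(1)} .$$
With Proposition 7 and (22), this shows that both arguments are $x_*+O(n^{-c})$. Therefore $\sigma_v(n)=\theta\gamma+O(n^{-c})$.

By Lemma 5 applied to $Y_i=w_{i-1}$, both $w_v(n)$ and its compensator $\hat w_v(n)$ equal $D_v(n)(1+O(n^{-c}))$. So (3) gives
$$\hat w_v(n+1)/\hat w_v(n)=1+\gamma/n+O(n^{-1-c}).$$
Multiplying these ratios gives the following estimate, uniformly over non-hub vertices $v$ and times $\ell\le n'\le n$. If $D_v(j)\ge j^\alpha$ for all $j\in[n',n]$, then
$$D_v(n)=\big(1+O(\ell^{-c})\big)D_v(n')\,(n/n')^\gamma.\tag{23}$$

We apply (23) to two classes of non-hub vertices.

*Vertices with $D_v(\ell)\ge\ell^{2\alpha}$.* The hypothesis of (23) holds on $[\ell,n]$ for every $n$, by induction. Indeed, if it holds on $[\ell,n]$, then
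$$D_v(n+1)\ge D_v(n)\ge\tfrac12\ell^{2\alpha}(n/\ell)^\gamma\ge(n+1)^\alpha .$$
So (23) holds with $n'=\ell$ for all $n\ge\ell$.

*Vertices with $D_v(\ell)<\ell^{2\alpha}$.* We claim that
$$D_v(n)\le\big(1+O(\ell^{-c})\big)\ell^{2\alpha}(n/\ell)^\gamma\qquad(n\ge\ell).$$
This is clear if $D_v(n)<n^\alpha$. Otherwise, take the least $n'\ge\ell$ such that the hypothesis of (23) holds on $[n',n]$. Either $n'=\ell$, or $D_v(n')\le(n')^\alpha+1$. In both cases $D_v(n')\le\ell^{2\alpha}(n'/\ell)^\gamma$, and (23) proves the claim.

For $2\le k\le\ell^{1-\varepsilon}$, Corollary 8(b) gives $M_k(\ell)\ge\ell^{2\alpha}$. Since $M_k$ is the $(k-1)$-st largest non-hub degree, the two cases together give
$$M_k(n)=\big(1+O(\ell^{-c})\big)M_k(\ell)\,(n/\ell)^\gamma\tag{24}$$
uniformly in $n\ge\ell$ and $2\le k\le\ell^{1-\varepsilon}$.

For fixed $k\ge2$, (24) shows that $\log(M_k(n)/n^\gamma)$ is a Cauchy sequence. By Lemma 4, $b(n)\sim b_\infty n^\gamma$ with $b_\infty>0$. This proves (a).

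For (b), Corollary 8(a) covers $n\le n_k$. For $n\ge n_k$, take $\ell=n_k$ in (24) and apply Corollary 8(a) at time $n_k$. As $k\to\infty$, uniformly in $n\ge n_k$,
$$M_k(n)\sim\kappa\,b(n_k/k)\,(n/n_k)^\gamma\sim\kappa\,b(n/k).$$
As in Section 5.2, it follows that $k^\gamma\xi_k\to\kappa$. ∎
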